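\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Cinf}{\cC_\infty}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ann}{\mathrm{Ann}}
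\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{The burning probability in a 2D forest fire process\\ beyond the critical time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the $N$-forest fire on the triangular lattice, vertices become occupied at rate $1$, and a cluster is emptied when it reaches $N$ vertices. Van den Berg and Nolin showed that, for some $\dd>0$, the probability that the origin burns before time $t_c+\dd$ tends to $0$ as $N\to\infty$. We determine the exponent of this decay: the probability is $(\log N)^{-1+o(1)}$. More generally, a box of radius $K\le N$ is reached by a fire with probability $\log(K+2)\,(\log N)^{-1+o(1)}$, uniformly in $K$.

The proof follows about $\log\log N/\log\frac{96}{5}$ nested fires around the origin, and compares the sizes of their holes with an unstable autoregressive chain. The exponent $1$ comes from a property of near-critical percolation that we establish on the way: in the scaling limit, the area of the hole of the origin in the infinite cluster has a density.

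\bigskip
\textit{Key words and phrases: near-critical percolation, forest fires, deconcentration.}
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Let all vertices of the triangular lattice $\TT$ be vacant at time $0$, and let trees appear on vacant vertices at rate $1$. Whenever a birth creates a cluster of at least $N$ trees, this cluster burns: its vertices are vacant again, and are free to receive new trees. This is the \emph{$N$-forest fire} of van den Berg and Brouwer \cite{BB06}, a relative of the Drossel--Schwabl model \cite{DS92}. We write $\PP_N$ for its law.

Without fires, the configuration at time $t$ is Bernoulli percolation with parameter $1-e^{-t}$, and it has an infinite cluster after $t_c=\log 2$. One might guess that a positive fraction of the lattice must then burn, however large $N$ is. This was Open Problem~4.1 of \cite{BB06}, and van den Berg and Nolin answered it in the negative.

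\begin{quote}
\textbf{Theorem 1.1 in \cite{BN22}.} \emph{For some $\dd>0$, $\PP_N(0\text{ burns before time }t_c+\dd)\to0$ as $N\to\infty$.}
\end{quote}

The origin is surrounded by a sequence of nested fires, each of which leaves it in a much smaller hole. It can only burn if one of these holes has a volume close to $N$. The proof in \cite{BN22} shows that this is unlikely by following a large but fixed number of fires, and it gives no rate. Remark~1.2 of that paper raises the possibility of an explicit upper bound, and of replacing the origin by a slowly growing box. Here we prove upper and lower bounds with the same exponent.

\subsection{Main results}

Throughout, $\dd>0$ is the universal constant in the recovery estimate of \cite{BN22}, recalled as Theorem~\ref{thm:recovery} below.

\begin{theorem}\label{thm:main}
For every $t\in(t_c,t_c+\dd]$,
\[
\PP_N(0\text{ burns before time }t)=(\log N)^{-1+o(1)}\qquad\text{as }N\to\infty .
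\]
\end{theorem}

This is the case $K=0$, $G=\TT$ of the next result. We write $B_r=[-r,r]^2$, and $\PP_N^{(G)}$ for the process on a subgraph $G$. The length $m_\infty(N)=N^{48/91+o(1)}$ is defined in Section~\ref{sec:map}.

\begin{theorem}\label{thm:box}
Let $t\in(t_c,t_c+\dd]$ and $\ve>0$. For all large $N$, all $K\in[0,N]$ and all induced subgraphs $G$ of $\TT$ containing $B_{m_\infty(N)}$,
\begin{equation}\label{eq:main}
\frac{\log(K+2)}{(\log N)^{1+\ve}}\le\PP_N^{(G)}\big(\text{a vertex of $B_K$ burns before time }t\big)\le\frac{\log(K+2)}{(\log N)^{1-\ve}} .
\end{equation}
The lower bound holds for every fixed $t>t_c$.
\end{theorem}

In particular, for any $\alpha<1$, the forest fire agrees with the pure birth process up to time $t_c+\dd$ in the whole box of radius $\exp((\log N)^\alpha)$, with probability tending to $1$.

Two things are not achieved. We do not extend the upper bound past $t_c+\dd$, so Question~1 of \cite{BN22}, on arbitrary times, remains open. We also do not remove the $o(1)$ from the exponent. For our method, this would require a rate of convergence to the near-critical scaling limit.

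\begin{question}
Is $\PP_N(0\text{ burns before time }t)\asymp1/\log N$ for every $t>t_c$?
\end{question}

\subsection{Additional remarks on the proofs}

Let $a=\frac{96}{5}$. Measure the size of a hole by the logarithm of its radius, and let $W$ be its deviation from a reference trajectory that ends at radius $\sqrt N$. One fire changes $W$ approximately into $aW+\xi$, where $\xi$ records the random area of a near-critical hole. The number $k$ of fires satisfies $a^k=(\log N)^{1+o(1)}$. If $\xi$ has a density, the chain ends in a bounded interval with probability of order $a^{-k}$. This explains Theorem~\ref{thm:main}.

Three points have to be dealt with. The first is the existence of the density (Proposition~\ref{prop:law}). By scale invariance the volume of the hole decreases at a definite average speed, but it does so only by jumps, and we show that this is incompatible with a singular law.

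The second is that errors are multiplied by $a$ at each step, so we cannot couple the whole sequence of holes with one Markov chain. Instead, we show that the true burning times are, on a very likely event, adapted to a filtration that reveals the births from the outside in. We then restart the comparison at every step, and use test functions that require only weak convergence.

The third concerns the lower bound. We have no control on the fires at scale $m_\infty(N)$ and above. We therefore force one hole to have a prescribed size, at a cost that is an arbitrarily small power of $\log N$.

\subsection{Related works}

The iteration map and its exceptional scales were found by van den Berg and Nolin \cite{BN17} for volume-frozen percolation, where there are no recoveries. For that model, van den Berg, Kiss and Nolin \cite{BKN18} introduced the approximation by a Markov chain of holes and proved deconcentration. We use their idea of excluding bottlenecks by six-arm estimates. Our way of locating a first usable fire by means of two circuits is adapted from Section~7 of \cite{BKN18} and Section~7.2 of \cite{BN22}. The count $\log\log N/\log\frac{96}{5}$ of nested frozen clusters is due to Lam and Nolin \cite{LN21}.

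That burnt circuits resist recoveries was proved by Kiss, Manolescu and Sidoravicius \cite{KMS15}. We use the extension of their estimate in \cite{BN22} as a black box. We do not use the deconcentration theorems of \cite{BKN18,BN22}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} lists known facts on percolation. Section~\ref{sec:holes} studies the shape and the volume of holes. Section~\ref{sec:ff} defines the process and the iteration map, and Section~\ref{sec:evol} describes the passage from one fire to the next. Theorem~\ref{thm:box} is proved in Section~\ref{sec:dec}. The Appendix contains some routine estimates.

\section{Preliminaries: 2D percolation near criticality}\label{sec:prelim}

\subsection{Bernoulli site percolation}

Edges of $\TT$ have Euclidean length $1$. Distances $|\cdot|$ and diameters refer to the supremum norm. We identify a planar set with the vertices it contains, and write $|S|$ for their number. Let $B_r(z)=z+B_r$ and $\Ann_{r,R}(z)=B_R(z)\setminus B_r(z)$, with $z$ omitted when it is $0$. Circuits are self-avoiding, and a circuit in an annulus is understood to surround the inner box.

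Each vertex of $\TT$ carries an independent Poisson process of \emph{births} with rate $1$. It is \emph{$t$-occupied} if it has a birth in $[0,t]$, and \emph{$t$-vacant} otherwise. For $t>t_c$, $\Cinf(t)$ is the infinite $t$-occupied cluster and $\theta(t)$ is its density. Let $L(t)$ be the usual characteristic length, regularized as in \cite{BKN18,BN22} so as to be continuous and strictly decreasing on $(t_c,\infty)$, with $L(t_c)=\infty$. We write $t[\ell]$ for the time $t>t_c$ with $L(t)=\ell$, and $\theta[\ell]=\theta(t[\ell])$.

At time $t_c$, let $\pi_1(r,R)$, $\pi_4(r,R)$ and $\pi_6(r,R)$ be the probabilities that $\Ann_{r,R}$ is crossed by one occupied arm, by four alternating arms, and by six disjoint arms not all of the same type. We omit $r$ when the arms start next to the origin.

\subsection{Behavior at and near criticality}

We use the following results, where $\beta\in(0,1)$ is universal. For (i) and (ii), see \cite{Ke87,No08,SW01} and Section~2.2 of \cite{BKN18}.

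\begin{enumerate}[(i)]
\item \emph{Crossings.} The Russo--Seymour--Welsh (RSW) bounds hold for both types at scales up to $L(t)$. For $1\le r\le R\le L(t)$, the probability that $\Ann_{r,R}$ is crossed by a path of a given type lies between $c(r/R)^{1/2}$ and $C(r/R)^\beta$. For $t>t_c$, the probability that a $t$-vacant path of diameter at least $R$ meets $B_R$ is at most $Ce^{-cR/L(t)}$.

\item \emph{Arm events.} Arm probabilities are quasi-multiplicative. At scales up to a constant times $L(t)\wedge L(t')$, they change by a bounded factor if the vacant arms are $t$-vacant and the occupied arms are $t'$-occupied. Moreover,
\[
\pi_4(r,R)\ge c(r/R)^{2-\beta},\qquad\pi_6(r,R)\le C(r/R)^{2+\beta},\qquad\pi_6(R)=R^{-35/12+o(1)} .
\]

\item \emph{Asymptotic formulas.} As $t\searrow t_c$, both $\theta(t)/\pi_1(L(t))$ and $(t-t_c)L(t)^2\pi_4(L(t))$ have limits in $(0,\infty)$ \cite[Section~2.5]{BKN18}. The functions $\pi_1$ and $\pi_4$ are regularly varying, with indices $-\frac5{48}$ and $-\frac54$ (see \cite{LSW02,SW01} and \cite[Proposition~4.9]{GPS13}).

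\item \emph{Largest cluster.} For $t>t_c$, $r\ge L(t)$ and $x\ge1$, the probability that $B_r$ contains a $t$-occupied connected set with at least $xr^2\theta(t)$ vertices is at most $Ce^{-cx}$. This is \cite[Lemma~4.4]{BKN18}, which is derived from \cite{BCKS01}.

\item \emph{Scaling limit.} Fix finitely many closed squares $S_i$ in the interior of a square $S$. As $t\searrow t_c$, the indicators of the events that $L(t)S_i$ is joined to the complement of $L(t)S$ by a $t$-occupied path converge jointly in law. This is the convergence theorem of Garban, Pete and Schramm \cite{GPS18}, applied to one-arm events, which are continuity events for the limit (see Section~2 of \cite{GPS13}). Convergence of the full loop ensemble is proved in \cite{Yao26}.
\end{enumerate}

\section{Geometry and volume of percolation holes}\label{sec:holes}

\subsection{Definitions and approximability}

For $t>t_c$, let $\Gamma(t)$ be the outermost $t$-vacant circuit surrounding $0$. The \emph{hole} $H(t)$ is the set of vertices strictly inside $\Gamma(t)$; it is empty if there is no such circuit. The hole decreases with $t$. By planar duality, each vertex of $\Gamma(t)$ has a neighbor in $\Cinf(t)$.

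\begin{lemma}\label{lem:six}
Let $1\le r\le R/8$. If $\Gamma(t)$ crosses $\Ann_{r,R}(z)$ at least four times, then $\Ann_{2r,R/2}(z)$ is crossed by six disjoint arms, four $t$-vacant and two $t$-occupied.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:six}]
The crossings of $\Gamma(t)$ give the vacant arms, and they cut the annulus into sectors. Each crossing has the exterior of $\Gamma(t)$ on one side. Hence at least two sectors are crossed by a curve lying outside $\Gamma(t)$. A vacant path joining the two sides of such a sector would make an excursion outside $\Gamma(t)$, and so produce a larger vacant circuit. By duality, both sectors contain an occupied arm.
\end{proof}

Fix a constant $b\ge10$ with $\beta b\ge9+12/\beta$.

\begin{definition}\label{def:reg}
Let $\Gamma$ be a circuit around $0$ with interior $H$, and let $\ell>0$ and $q\ge2$. Let $I$ be the connected component of $0$ in $\{u\in H:\dist(u,\Gamma)>\ell/q^b\}$, and let $O=\{u:\dist(u,H\cup\Gamma)\le\ell/q^b\}$. We say that $\Gamma$ is \emph{$(\ell,q)$-regular} if
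\[
B_{\ell/q}\subseteq H,\qquad\Gamma\subseteq B_{q\ell},\qquad|O|\le(1+q^{-1})|I| .
\]
\end{definition}

If $\Gamma$ is $(\ell,q)$-regular and $\ell/q$ is large, then
\begin{equation}\label{eq:vol}
\big|\tfrac12\log|H|-\log\ell\big|\le\log q+1 .
\end{equation}
The next lemma is a quantitative form of \cite[Lemma~3.7]{BKN18} and \cite[Lemma~3.6]{BN22}.

\begin{lemma}\label{lem:reg}
Let $q\ge2$ and $\ell\ge q^{b+1}$. With probability at least $1-Cq^{-\beta}$, the circuit $\Gamma(t)$ exists and is $(L(t),q)$-regular for all $t$ with $L(t)\in[\ell/2,2\ell]$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
We may assume that $q$ is large. The two inclusions follow from (i), applied at the times $t[\ell/2]$ and $t[2\ell]$. Assume that they hold, and put $\rho=2\ell/q^b$ and $r=\ell/q^{6/\beta}$.

Consider the annuli $\Ann_{5\rho,r/2}(z)$ with $z\in\rho\ZZ^2\cap B_{3q\ell}$. By Lemma~\ref{lem:six} and (ii), the probability that one of them is crossed four times by one of the circuits $\Gamma(t)$ is at most
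\[
C(q\ell/\rho)^2(\rho/r)^{2+\beta}\le Cq^{8+12/\beta-\beta b}\le Cq^{-1} .
\]
Assume that this does not happen, and fix $t$. Then any two points of $\Gamma=\Gamma(t)$ in a common box $B_{5\rho}(z)$ are joined by an arc of $\Gamma$ inside $B_{r/2}(z)$.

We claim that every $u\in H(t)$ with $\dist(u,\Gamma)>r$ lies in $I$. If not, duality gives a circuit $\gamma$, made of vertices within distance $\rho$ of $\Gamma$, which surrounds exactly one of $0$ and $u$. Move each vertex of $\gamma$ to a nearest vertex of $\Gamma$, and join consecutive images by the short arcs just found. Since $0$ and $u$ are at distance more than $r$ from $\Gamma$, the winding numbers around them are unchanged. But a closed curve contained in $\Gamma$ has the same winding number around any two points inside $\Gamma$. This contradiction proves the claim.

Thus each vertex of $O\setminus I$ lies in $B_{3q\ell}$ and within distance $r+1$ of $\Cinf(t[\ell/2])$. By (i), the expected number of such vertices is at most $C(q\ell)^2(r/\ell)^\beta=C\ell^2q^{-4}$. Since $|I|\ge c\ell^2q^{-2}$, Markov's inequality completes the proof.
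\end{proof}

\subsection{The limiting volume has a density}

\begin{proposition}\label{prop:law}
As $t\searrow t_c$, the variable $\frac12\log|H(t)|-\log L(t)$ converges in law to a real random variable $\xi$. The law of $\xi$ is absolutely continuous, and $\PP(|\xi|>x)\le Ce^{-\beta x}$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:law}]
Write $L=L(t)$.

\emph{Step 1: convergence.} Fix $q$, and consider the closed squares of the grid with mesh $L/(10q^b)$ that are contained in $B_{2qL}$. Call a square free if the concentric square three times as large is not joined to the complement of $B_{3qL}$ by a $t$-occupied path. Let $Z$ be the component of $0$ in the union of the free squares. By (v), $|Z|/L^2$ converges in law.

Suppose that $\Gamma(t)$ is $(L,q)$-regular. The squares that meet $I$ are free. No free square meets $\Gamma(t)$, because each vertex of $\Gamma(t)$ has a neighbor in $\Cinf(t)$. So $I\subseteq Z\subseteq H(t)$ and $|H(t)|\le(1+q^{-1})|Z|$. By Lemma~\ref{lem:reg}, letting $q\to\infty$ shows that $|H(t)|/L^2$ converges in law to some variable $V$. The same lemma and \eqref{eq:vol} show that $0<V<\infty$ a.s., and give the tail bound for $\xi=\frac12\log V$.

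\emph{Step 2: the effect of one birth.} Let $s$ satisfy $L/e\le L(s)\le L$, and let $r\le L$. Let $E_z(r)$ be the event that occupying $z$ at time $s$ removes from $H(s)$ a vertex at distance at least $r$ from $z$. We claim that
\begin{equation}\label{eq:piv}
\PP(E_z(r))\le C\pi_4(r\wedge|z|)\,e^{-c|z|/L} .
\end{equation}
On this event $z\in\Gamma:=\Gamma(s)$. Let $u$ be a removed vertex as above, and put $r'=(r\wedge|z|)/2$. Let $\varrho$ be the least power of $2$ such that $z$ does not have four alternating arms to distance $\varrho$.

Suppose that $\varrho<r'/16$. The two branches of $\Gamma$ leaving $z$ are then joined by a vacant path in $B_\varrho(z)\setminus\{z\}$. If $\Gamma$ crossed $\Ann_{2\varrho,r'}(z)$ only twice, only its arc through $z$ in $B_{r'}(z)$ would meet $B_\varrho(z)$. We could then reroute this arc within $B_{r'}(z)$ so as to avoid $z$. The result would be a vacant circuit still surrounding $0$ and $u$, and $u$ would not be removed. So $\Gamma$ crosses this annulus at least four times.

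By Lemma~\ref{lem:six} and (ii), the arm events that we have found have total probability at most
\[
C\pi_4(r')+C\sum_{\varrho<r'/16}\pi_4(\varrho)\pi_6(\varrho,r')\le C'\pi_4(r') ,
\]
because $\pi_6(\varrho,r')\le C(\varrho/r')^\beta\pi_4(\varrho,r')$. They depend only on $B_L(z)$. If $|z|\ge8L$, then $\Gamma$ also crosses $\Ann_{2L,|z|/2}(z)$, and by (i) this gives the exponential factor in \eqref{eq:piv}.

\emph{Step 3: absolute continuity.} Fix $h,\delta\in(0,1)$ and let $t'=t[e^{-h}L]$. By (iii), $t'-t\le Ch/(L^2\pi_4(L))$ when $t$ is close enough to $t_c$. Put $X=|H(t)|/L^2$ and $X'=|H(t')|/L^2$. Then $X'\le X$, and these variables converge in law to $e^{-2h}V$ and $V$ respectively.

Let $J$ be the event that some birth during $(t,t']$ removes from the hole a vertex at distance more than $\delta L$ from the newborn vertex. By (ii), $\sum_{|u|\le r}\pi_4(|u|)\le Cr^2\pi_4(r)$ and $\delta^2\pi_4(\delta L)\le C\delta^\beta\pi_4(L)$. Births occur at rate $1$, so \eqref{eq:piv} gives
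\begin{align*}
\PP(J)&\le C(t'-t)\sum_z\pi_4(\delta L\wedge|z|)e^{-c|z|/L}\le C\delta^{-2}h,\\
\EE[X-X';J^c]&\le C\,\frac{t'-t}{L^2}\sum_z\sum_{|u-z|\le\delta L}\pi_4(|u-z|\wedge|z|)e^{-c|z|/L}\le C\delta^\beta h .
\end{align*}
Hence, for every open set $\Omega\subseteq(0,\infty)$,
\[
\int_\Omega\PP(X'\le y<X)\,dy\le C\delta^{-2}h\operatorname{Leb}(\Omega)+C\delta^\beta h .
\]
For almost every $y$, the integrand $\PP(X>y)-\PP(X'>y)$ tends to $\PP(e^{-2h}V\le y<V)$. Let $t\searrow t_c$, divide by $h$, and let $h\to0$. Using Fatou's lemma both times, we get
\[
\EE[2V;V\in\Omega]\le C\delta^{-2}\operatorname{Leb}(\Omega)+C\delta^\beta .
\]
Cover a given null set by open sets of small measure, and then let $\delta\to0$. Since $V>0$, the law of $V$ does not charge this set.
\end{proof}

\section{Forest fires}\label{sec:ff}

\subsection{Definition of the process}

The forest fire on $G$ has a finite range of interaction, and we build it from the births by the usual graphical construction. A \emph{fire} is the set of vertices burnt by one birth, including the newborn vertex. A.s.\ no two births are simultaneous. We use the following facts without further mention.
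\begin{itemize}
\item A fire at time $t$ is a connected set of at least $N$ vertices, all $t$-occupied.
\item Consider a subset of $G$ met by no fire before time $t$. There, the configuration at time $t$, just before a possible burning, consists exactly of the $t$-occupied vertices.
\item If a circuit is $t$-vacant, then up to time $t$ the evolution outside it does not depend on the births inside it.
\end{itemize}
The notations $\Cinf(t)$, $\Gamma(t)$ and $H(t)$ always refer to the births on all of $\TT$, without fires.

\subsection{Successive burnings}\label{sec:map}

From now on, $n=\log N$ and $a=\frac{96}{5}$. The function $\varphi(x)=-\log\theta[e^x]$ is continuous and strictly increasing. By (iii), $\varphi(x+h)-\varphi(x)=\frac5{48}h+o(1)(1+h)$ as $x\to\infty$, uniformly in $h\ge0$. Define
\[
f(y)=\varphi^{-1}(2y-n),\qquad\text{that is,}\qquad e^{2y}\,\theta[e^{f(y)}]=N .
\]
A hole of volume $e^{2y}$ should thus see its next fire when $\log L(t)$ is close to $f(y)$. As $y-n/2\to\infty$, uniformly in $h\ge0$,
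\begin{equation}\label{eq:f}
f(y+h)-f(y)=ah+o(1)(1+h),\qquad f(y)=(a+o(1))(y-n/2).
\end{equation}
So $f$ has a fixed point $y_\infty=(\frac{48}{91}+o(1))n$. We choose one, and put $m=m_\infty(N)=e^{y_\infty}$.

We also fix the notation
\[
Q=n^\kappa,\qquad A=100b,\qquad M=N^{0.45} .
\]
The constant $\kappa>0$ will be large for the upper bound and small for the lower bound. All statements below are for $N$ large enough, depending on $\kappa$. Since $m^2\theta[m]=N$, for bounded $i,j\ge0$ we have
\begin{equation}\label{eq:ij}
(mQ^{-i})^2\,\theta[mQ^{-j}]=NQ^{-2i+5j/48+o(1)} .
\end{equation}
A time $t>t_c$ is \emph{admissible} if $Q\le L(t)\le m$. Admissible times tend to $t_c$ uniformly as $N\to\infty$. A circuit considered at time $t$ is called \emph{regular} if it is $(L(t),Q)$-regular.

\section{Evolution of the percolation holes}\label{sec:evol}

\subsection{Persistent barriers}

Call a vertex \emph{renewed} if it has a birth in $[t_c,t_c+\dd]$. Let $D$ be a finite set of vertices, $\cC$ an $s$-occupied cluster of $D$, and $\overline\cC$ the union of $\cC$ and its neighbors in $D$. A path in $D$ is \emph{permitted} if all its vertices in $\overline\cC$ are renewed. It is a \emph{geodesic} if it has the fewest vertices in $\overline\cC$ among permitted paths with the same endpoints. The following is Theorem~5.15 of \cite{BN22}, in the form given by Remark~5.4 and Section~6.2 there.

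\begin{theorem}[\cite{BN22}]\label{thm:recovery}
There are $\dd,C>0$ such that, for every vertex $w$ and every $r\ge2$, the following event has probability at most $C\pi_6(r)\log r$. For some $s\in[t_c,t[r])$ and some finite $D\supseteq B_r(w)$, the vertex $w$ is $s$-occupied, and there is a geodesic for its cluster in $D$ that visits $w$ or a neighbor of $w$ and has both endpoints at distance more than $r$ from $w$.
\end{theorem}

We collect in one event the properties whose failure is negligible for every $\kappa$. The \emph{$\rho$-blocks} are the half-open squares of the grid $\rho\ZZ^2$.

\begin{lemma}\label{lem:good}
There are a sequence $\ve_N\to0$ and an event $\cG$ with $\PP(\cG)\ge1-n^{-10}$ on which the following hold, for all admissible $t$.
\begin{enumerate}[\rm(G1)]
\item Every $t$-vacant path $\gamma$ satisfies $\diam\gamma\le\max(QL(t),Q^{-A}\dist(0,\gamma))$.
\item If $\rho\in[QL(t),m]$ is a power of $2$, every $\rho$-block $S\subseteq B_{Q^A\rho}$ satisfies $\big||\Cinf(t)\cap S|-\theta(t)|S|\big|\le\ve_N\theta(t)|S|$.
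\item If $r\in[L(t),m]$, every $t$-occupied connected subset of $B_{Q^Ar}$ with diameter at most $r$ has at most $Qr^2\theta(t)$ vertices.
\item The event of Theorem~\ref{thm:recovery} with $r=M$ occurs for no $w\in B_m$.
\end{enumerate}
\end{lemma}

The proof is in the Appendix. \textbf{In the rest of Section~\ref{sec:evol} we work on $\cG$.} A finite cluster is surrounded by a vacant circuit, so (G1) has the following consequences for admissible $t$.
\begin{itemize}
\item[(C1)] Let $r\ge QL(t)$. A $t$-vacant path meeting $B_{Q^Ar}$ has diameter at most $r$. A $t$-occupied connected set that meets this box and has diameter more than $2r$ lies in $\Cinf(t)$.
\item[(C2)] We have $\Gamma(t)\subseteq B_{QL(t)}$, and $\Cinf(t)$ contains a circuit in $\Ann_{2QL(t),4QL(t)}$.
\end{itemize}

\begin{lemma}\label{lem:barrier}
Let $s\in[t_c,t[M])$ and $r\le m$. Let $\cC$ be an $s$-occupied cluster of $D=B_r$, and let $\Gamma\subseteq\overline\cC\cap B_{r-3M}$ be a circuit with interior $H$. Suppose that $\cC$ is contained in a fire at a time $t\ge s$. If a fire during $(t,t_c+\dd]$ contains a vertex of $H$ at distance more than $2M$ from $\Gamma$, then it stays within distance $2M$ of $H\cup\Gamma$.
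\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:barrier}]
All of $\overline\cC$ is vacant right after time $t$. So the vertices of the later fire that lie in $\overline\cC$ are renewed. If the conclusion fails, this fire contains a permitted path in $D$ from the inside to the outside of $\Gamma$, with both endpoints at distance more than $2M$ from $\Gamma$. A geodesic with the same endpoints meets $\Gamma$, at a vertex equal or adjacent to some $w\in\cC$. This contradicts (G4).
\end{proof}

\begin{definition}
Let $t$ be admissible and $r=\max(Q^2L(t),\sqrt N)$. We say that $t$ is \emph{clean} if $r\le m$, no fire meets $B_r$ before time $t$, and a fire at time $t$ contains $\Cinf(t)\cap B_r$.
\end{definition}

\begin{lemma}\label{lem:confine}
Let $t$ be clean and $s=\min(t,t[N^{0.46}])$. No fire meets $H(t)$ during $[0,t]$. If a fire during $(t,t_c+\dd]$ contains a vertex of $H(s)$ at distance more than $2M$ from $\Gamma(s)$, then it stays within distance $2M$ of $H(s)\cup\Gamma(s)$.
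\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:confine}]
The fire at time $t$ has vertices outside the $t$-vacant circuit $\Gamma(t)$, which gives the first claim. Take $r$ as in the definition, so that $r\ge Q^2L(s)$. Let $\cC$ be the $s$-occupied cluster in $B_r$ of the circuit given by (C2) at time $s$. It contains $\Cinf(s)\cap B_{2QL(s)}$, so $\Gamma(s)\subseteq\overline\cC$. It is contained in $\Cinf(t)\cap B_r$, so it burns at time $t$. Now apply Lemma~\ref{lem:barrier}.
\end{proof}

\subsection{From one fire to the next}

Let $R>0$ and $\rho=R/Q^{b+1}$. An \emph{enclosure} at scale $R$ is a pair of sets with $B_{R/Q^2}\subseteq I\subseteq O\subseteq B_{Q^2R}$, such that $I$ is connected and the following holds: if a fire during $[0,t_c+\dd]$ comes within distance $\rho$ of $I$, then its $\rho$-neighborhood is contained in $O$.

\begin{lemma}\label{lem:step}
Let $Q^A\sqrt N\le R\le mQ^{-A}$, and let $(I,O)$ be an enclosure at scale $R$ with $|O|\le\frac32|I|$. Then there is a clean time $T$ with $L(T)\le RQ^{-A}$ and
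\begin{equation}\label{eq:step}
f(\tfrac12\log|I|)-o(1)\le\log L(T)\le f(\tfrac12\log|O|)+o(1),
\end{equation}
where $o(1)$ depends only on $N$ and $\kappa$. For each $r\in[Q^2L(T),R/Q^2]$, $T$ is the first time at which a fire meets $B_r$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Define $s_-<s_+$ by $\theta(s_-)=N/(Q^6R^2)$ and $(1-\ve_N)\theta(s_+)|I|=N$. Then $\theta(s_+)\le Q^5N/R^2$. By \eqref{eq:f} and the bounds on $R$, every $s\in[s_-,s_+]$ is admissible and satisfies $L(s)\le RQ^{-A}$.

We use blocks whose side $\rho'$ is a power of $2$ in $[\rho/8,\rho/4]$. Let $s\in[s_-,s_+]$. By (C1), each block meeting $I$ is surrounded by an $s$-occupied circuit within distance $\rho'/4$ of it. The circuits around two touching blocks intersect. So these circuits, together with the vertices of $\Cinf(s)$ on or inside them, form a connected $s$-occupied set $\Sigma_s$. It lies within distance $\rho/2$ of $I$ and contains $\Cinf(s)\cap I$.

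Let $T$ be the first time at which a fire comes within distance $\rho$ of $I$, and let $F$ be this fire. By (G2), $|\Sigma_{s_+}|\ge N$, so $T\le s_+$. Hence $F\subseteq O$. By (G3), an $s_-$-occupied connected subset of $O$ has at most $4Q^5R^2\theta(s_-)<N$ vertices, so $T>s_-$. Since $Q\rho^2\theta(s_+)<N$, (G3) also gives $\diam F>\rho$. Therefore $F\subseteq\Cinf(T)$, by (C1).

Let $\widehat F$ be the union of the blocks meeting $F$. Then $\widehat F\subseteq O$, and (G2) gives
\begin{equation}\label{eq:Fhat}
N\le(1+\ve_N)\theta(T)|\widehat F|\le(1+\ve_N)\theta(T)|O| .
\end{equation}
With $T\le s_+$ and \eqref{eq:f}, this proves \eqref{eq:step}.

If $\widehat F$ were disjoint from $I$, then $|\widehat F|\le|I|/2$, and the first inequality in \eqref{eq:Fhat} would contradict $T\le s_+$. So $F$ meets a block that meets $I$. As $\diam F>\rho$, it meets the circuit around this block. Hence $F\supseteq\Sigma_T\supseteq\Cinf(T)\cap B_{R/Q^2}$. The remaining claims follow from this and (C2).
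\end{proof}

\begin{corollary}\label{cor:succ}
There is a sequence $\ve'_N\to0$ with the following property. Let $t$ be clean, with $\Gamma(t)$ regular and $Q^A\sqrt N\le L(t)\le mQ^{-A}$. Then there is a clean time $t^+$, the \emph{successor} of $t$, with $L(t^+)\le L(t)Q^{-A}$ and
\[
\big|\log L(t^+)-f(\tfrac12\log|H(t)|)\big|\le\ve'_N .
\]
For each $r\in[Q^2L(t^+),L(t)/Q^2]$, $t^+$ is the first time at which a fire meets $B_r$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:succ}]
Take $I$ and $O$ from Definition~\ref{def:reg}, and $R=L(t)$. Since $R/Q^b>2M+R/Q^{b+1}$, Lemma~\ref{lem:confine} shows that they form an enclosure at scale $R$. Both have volume $(1+O(1/Q))|H(t)|$, and Lemma~\ref{lem:step} applies.
\end{proof}

\subsection{Finding a first clean time}

\begin{lemma}\label{lem:circuit}
Let $r=mQ^{-i}$ with $A\le i\le A+6$. Suppose that there are a $t_c$-occupied circuit $\cO$ in $\Ann_{r/Q,r}$ and a $t_c$-vacant circuit in $\Ann_{r,Qr}$. Let $\tau$ be the first time at which a fire meets $\cO$ or its interior. Then $t_c<\tau\le t[mQ^{-20i}]$, and this fire contains the $t_c$-occupied cluster of $\cO$. If $L(\tau)\le r/Q^3$, then $\tau$ is clean.
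\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:circuit}]
By (G3) at time $t[2Qr]$ and \eqref{eq:ij}, no fire occurs inside the vacant circuit up to time $t_c$. So the $t_c$-occupied cluster of $\cO$ stays occupied until it burns as a whole.

Define $s_+$ by $\theta(s_+)=Q^3N/r^2$. By \eqref{eq:f}, $mQ^{-20i}\le L(s_+)\le mQ^{-19i}$. By (G2), more than $N$ vertices of $B_{r/Q}$ lie in $\Cinf(s_+)$. They are joined to $\cO$ through its interior, so $\tau\le s_+$.

Suppose that the fire at time $\tau$ misses $\cO$. It is then a finite $\tau$-occupied cluster inside $\cO$. If $\tau\le t[r/Q^5]$, (G3) and \eqref{eq:ij} bound its volume by $4Qr^2\theta[r/Q^5]<N$. Otherwise its diameter is at most $2r/Q^3$ by (C1), and (G3) bounds its volume by $4Q^{-5}r^2\theta(s_+)<N$. Both cases are impossible. So the fire contains $\cO$, and hence $\Cinf(\tau)\cap B_{r/Q}$. The last claim follows.
\end{proof}

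\begin{lemma}\label{lem:entrance}
There is an event $E$ with $\PP(E)\ge1-CQ^{-\beta}$ such that, on $E\cap\cG$, some clean time $t$ satisfies $mQ^{-21A}\le L(t)\le mQ^{-A}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:entrance}]
Let $r'=mQ^{-A}$ and $r''=r'/Q^6$. Let $E$ be the event that the circuits required by Lemma~\ref{lem:circuit} exist for both radii, and that the vacant circuit in $\Ann_{r'',Qr''}$ can be taken $t[r'/Q^3]$-vacant. Its probability is bounded using (i). Let $\cO',\cO''$ be the occupied circuits, and $\tau',\tau''$ the corresponding times.

If $L(\tau')\le r'/Q^3$, take $t=\tau'$. Otherwise the inner vacant circuit shields $\cO''$ from the fire at time $\tau'$, so $\tau''>\tau'$. Apply Lemma~\ref{lem:barrier} with $s=t_c$, $D=B_{2r'}$ and $\Gamma=\cO'$. It shows that the fire at time $\tau''$ lies in $B_{2r'}$. By (G3) and \eqref{eq:ij}, this box has no $t[r''/Q^3]$-occupied connected subset with $N$ vertices. So $L(\tau'')<r''/Q^3$, and we take $t=\tau''$.
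\end{proof}

\section{Deconcentration and proof of the main results}\label{sec:dec}

\subsection{The limiting chain}

Let $\xi_1,\xi_2,\dots$ be independent copies of the variable $\xi$ from Proposition~\ref{prop:law}. Put $P\psi(w)=\EE\psi(aw+\xi)$ and $S_i=\sum_{l=1}^ia^{-l}\xi_l$, so that $P^i\psi(w)=\EE\psi(a^i(w+S_i))$.

\begin{lemma}\label{lem:AR}
\begin{enumerate}[\rm(a)]
\item Let $\lambda>1/a$, let $\gamma>0$ be small enough, and put $h(w)=e^{-\gamma|w|}$. There is a continuous function $\psi$ with $h\le\psi\le Ch$ and $P\psi=\lambda(\psi-h)$.
\item Let $0<\lambda<1/a$. There are $i\ge1$ and a nonzero continuous function $\chi:\RR\to[0,1]$ with compact support, such that $P^i\chi\ge2\lambda^i$ on this support.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:AR}]
(a) Split the law of $\xi$ into a part with density at most some constant $C_0$ and a part of mass at most $1/(2a)$. Decompose according to the first index $l$ for which $\xi_l$ is drawn from the first part. Apart from a mass at most $(2a)^{-i}$, the law of $S_i$ then has density at most $\sum_l(2a)^{1-l}C_0a^l=2aC_0$. Hence $P^ih\le C_\gamma a^{-i}$.

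The $S_i$ have uniformly exponential tails, so we also have $P^ih(w)\le Ce^{-c|w|}+e^{-\gamma a^i|w|/2}$, with $c$ independent of $\gamma$. Choose $\sigma\in(0,1)$ with $a^{\sigma-1}<\lambda$, and let $\gamma\le c\sigma$. Interpolating between the two bounds gives $P^ih\le Ca^{(\sigma-1)i}h$ when $\sigma a^i\ge2$. For the finitely many other $i$, we have $P^ih\le Ch$. So $\psi=\sum_{i\ge0}\lambda^{-i}P^ih$ has the required properties.

(b) The density of $S_2$ is a convolution of two densities, so it is bounded below on some interval. The remainder $S_i-S_2$ is independent of $S_2$ and converges a.s. Hence there are $z\in\RR$ and $c,\delta>0$ such that, for all large $i$, the density of $S_i$ is at least $c$ on $[z-2\delta,z+2\delta]$. Take $\chi$ supported in $[-z-\delta,-z+\delta]$. On this interval, $P^i\chi\ge ca^{-i}\int\chi\ge2\lambda^i$ for large $i$.
\end{proof}

\subsection{An adapted version of the iteration}\label{sec:chain}

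Fix a target $y_0\in[n/2-2\log Q,\,0.51n]$. All estimates below are uniform in $y_0$ and $G$. Define $y_{j+1}$ by $f(y_{j+1})=y_j$, and let $u_j=y_\infty-y_j$. Put $U=500A$, and let $k$ be the largest index with $u_k\ge U\log Q$. We have $u_0\asymp n$, and $u_j=(a+o(1))u_{j+1}$ for $j\le k$ by \eqref{eq:f}. So
\begin{equation}\label{eq:k}
a^k=n^{1+o(1)} .
\end{equation}
For $j\le k+1$, let $r_j=e^{y_j-u_j}$, and let $\cF_j$ be generated by the births outside $B_{r_j}$. These $\sigma$-fields increase as $j$ decreases. For $j\le k$,
\begin{equation}\label{eq:sep}
|\log L(t)-y_j|\le100\log Q\quad\Longrightarrow\quad Q^{10}r_j\le L(t)\le r_{j+1}/Q^{10} .
\end{equation}

Let $\Gamma_j(t)$ be the outermost $t$-vacant circuit in $\Ann_{r_j,r_{j+1}}$, and $H_j(t)$ its interior. They are $\cF_j$-measurable and independent of $\cF_{j+1}$. Let $\tau_j$ be the first time at which a fire meets $B_{r_{j+1}}$ in the forest fire driven only by the births outside $B_{r_j}$. It is $\cF_j$-measurable.

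We start from a deterministic closed interval $\cI_k$ of times, all satisfying $|\log L(t)-y_k|\le2\log Q$, and we let $\cA_{k+1}$ be the sure event. For $j=k,k-1,\dots,0$, we make the following definitions on $\cA_{j+1}$.
\begin{itemize}
\item If $j<k$, then $\cI_j=\{t:|\log L(t)-f(y_{j+1}+W_{j+1})|\le\ve'_N\}$.
\item $T_j$ is the point of $\cI_j$ closest to $\tau_j$, and $W_j=\frac12\log|H_j(T_j)|-y_j$.
\item $\cA_j\subseteq\cA_{j+1}$ is the event that $\Gamma_j(t)$ exists and is regular for all $t\in\cI_j$, and that $|W_j|\le5\log Q$.
\end{itemize}
Then $\cI_j$ is $\cF_{j+1}$-measurable, while $T_j$, $W_j$ and $\cA_j$ are $\cF_j$-measurable. By \eqref{eq:f}, the times in $\cI_j$ satisfy the hypothesis of \eqref{eq:sep}. The next lemma says that this adapted sequence follows the true process.

\begin{lemma}\label{lem:true}
Suppose that $\cG$ holds, and that the first fire meeting $B_{r_{k+1}}$ occurs at a clean time in $\cI_k$. Let $j\le k$. Suppose that $\cA_{j+1}$ holds and that $\Gamma_j(t)$ exists for all $t\in\cI_j$. Then $T_j$ is the first time at which a fire meets $B_{r_{j+1}}$, it is clean, and $\Gamma_j(T_j)=\Gamma(T_j)$. If $j<k$, it is the successor of $T_{j+1}$.
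\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:true}]
We use downward induction on $j$. Let $\tau$ be the first time at which a fire of the true process meets $B_{r_{j+1}}$. It is clean and lies in $\cI_j$. For $j=k$ this is assumed. For $j<k$ it follows from Corollary~\ref{cor:succ} at time $T_{j+1}$ and \eqref{eq:sep}, which also show that $\tau$ is the successor of $T_{j+1}$.

By (C2) and \eqref{eq:sep}, $\Gamma_j(\tau)=\Gamma(\tau)$. Outside this circuit, the true process agrees up to time $\tau$ with the process that defines $\tau_j$. Inside it, the true process has no fire during $[0,\tau]$, by Lemma~\ref{lem:confine}. So there is no $\tau$-occupied connected set with $N$ vertices inside the circuit, and the other process has no fire there either. Hence $\tau_j=\tau=T_j$.
\end{proof}

\begin{lemma}\label{lem:kernel}
\begin{enumerate}[\rm(a)]
\item Fix $i\ge1$, $D>0$ and a bounded continuous function $\chi$. Uniformly in $i\le j\le k$, on $\cA_j\cap\{|W_j|\le D\}$,
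\[
\EE[\chi(W_{j-i});\cA_{j-i}\mid\cF_j]=P^i\chi(W_j)+o(1).
\]
\item For $1\le j\le k$, on $\cA_j$, we have $\PP(\cA_{j-1},\,|W_{j-1}|\le2|W_j|\mid\cF_j)\le Ce^{-\beta|W_j|}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
Condition on $\cF_j$, and write $w=W_j$. The interval $\cI_{j-1}$ is then fixed, and the process $\Gamma_{j-1}(\cdot)$ keeps its unconditional law. Let $2\le q\le Q^5$. By Lemma~\ref{lem:reg} and \eqref{eq:sep}, under this law the following holds with probability at least $1-Cq^{-\beta}$: for all $t\in\cI_{j-1}$, the circuit $\Gamma_{j-1}(t)$ equals $\Gamma(t)$ and is $(L(t),q)$-regular.

(a) Take $q=Q$. By monotonicity, $W_{j-1}$ lies between the values of $\frac12\log|H_{j-1}(t)|-y_{j-1}$ at the two ends of $\cI_{j-1}$. At both ends, $\log L(t)-y_{j-1}=aw+o(1)$ by \eqref{eq:f}. By Proposition~\ref{prop:law}, both values converge in law to $aw+\xi$, uniformly for $|w|\le D$. Hence so does $W_{j-1}$, and $\cA_{j-1}$ has conditional probability $1-o(1)$. This proves the case $i=1$. The general case follows by induction, since these laws are tight and $P\chi$ is bounded and continuous.

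(b) We may assume that $|w|$ is large. Take $q=e^{|w|}\le Q^5$. On $\cI_{j-1}$ we have $|\log L(t)-y_{j-1}|\ge19|w|-1$. On the event above, \eqref{eq:vol} then gives $|W_{j-1}|\ge18|w|-2>2|w|$.
\end{proof}

\subsection{The upper bound}

In both halves of the proof of Theorem~\ref{thm:box}, we may assume that $K\le N^{1/10}$. For larger $K$ the upper bound is trivial, and the lower bound follows by monotonicity after decreasing $\ve$.

\begin{proof}[Proof of Theorem~\ref{thm:box}, upper bound]
Take $\kappa=5/\beta$. Let $\mathcal R$ be the event that $\Gamma(t)$ exists and is regular whenever $Q^{b+1}\le L(t)\le m$. By Lemmas~\ref{lem:reg}, \ref{lem:good} and \ref{lem:entrance}, the event $\cG\cap E\cap\mathcal R$ has probability at least $1-n^{-2}$. We work on it in Steps 1 and 2.

\emph{Step 1: some hole has a volume close to $N$.} Start from the clean time $t_0$ of Lemma~\ref{lem:entrance}. Write $x_i=\log L(t_i)$, and let $t_{i+1}$ be the successor of $t_i$ as long as $x_i\ge n/2+A\log Q$. Then
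\begin{equation}\label{eq:cascade}
|x_{i+1}-f(Y_i)|\le\ve'_N,\qquad\text{where}\quad Y_i=\tfrac12\log|H(t_i)|\quad\text{and}\quad|Y_i-x_i|\le\log Q+1 .
\end{equation}
The $x_i$ decrease by at least $A\log Q$ at each step, so the sequence stops at some index $e$.

Suppose that $Q^{b+1}(K+1)\le L(t_e)\le\sqrt N/Q^2$. Then $B_K\subseteq H(t_e)$, so no fire meets $B_K$ during $[0,t_e]$. With $s$ as in Lemma~\ref{lem:confine}, the box $B_K$ lies in $H(s)$ at distance more than $2M$ from $\Gamma(s)$. So a later fire meeting $B_K$ by time $t_c+\dd$ would be contained in $B_{2\sqrt N/Q}$, which has fewer than $N$ vertices. Thus $B_K$ does not burn in this case.

If $L(t_e)<Q^{b+1}(K+1)$, then \eqref{eq:f} and \eqref{eq:cascade} bound $x_{e-1}$ from above. Altogether, a fire can meet $B_K$ by time $t_c+\dd$ only if some $x_p$ lies in
\[
\big[\,n/2-2\log Q,\ n/2+2A\log Q+\tfrac1{19}\log(K+1)\,\big].
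\]
This interval is covered by the $\log Q$-neighborhoods of at most $C\log(K+2)$ of its points. Fix one of them, $y_0$, and suppose that $|x_p-y_0|\le\log Q$.

\emph{Step 2: the earlier holes follow the reference trajectory.} By \eqref{eq:f} and \eqref{eq:cascade}, induction on $j$ gives $|x_{p-j}-y_j|\le2\log Q$ for all $j\le p$. In particular $u_p\le(21A+2)\log Q$, so $p>k$.

Run the construction of Section~\ref{sec:chain} with $\cI_k=\{t:|\log L(t)-y_k|\le2\log Q\}$. The time $t_{p-k}\in\cI_k$ is a successor, and by Corollary~\ref{cor:succ} it is the first time at which a fire meets $B_{r_{k+1}}$. On $\mathcal R$, \eqref{eq:sep} shows that $\Gamma_j(t)=\Gamma(t)$ is regular for all $t\in\cI_j$. So Lemma~\ref{lem:true} gives, successively for $j=k,\dots,0$, that $T_j=t_{p-j}$, that $|W_j|\le4\log Q$, and that $\cA_j$ holds.

\emph{Step 3: the probability of $\cA_0$.} Let $\lambda=a^{-1+\ve/4}$. Take $\psi$ and $h$ from Lemma~\ref{lem:AR}(a), with $\gamma\le\beta/2$ and $5\gamma\kappa\le\ve/4$. We claim that, for $1\le j\le k$,
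\[
\EE[\psi(W_{j-1});\cA_{j-1}\mid\cF_j]\le\lambda\psi(W_j)\quad\text{on }\cA_j .
\]
By Lemma~\ref{lem:kernel}(b), the left side is at most $Ce^{-2\gamma|W_j|}$. This is enough when $|W_j|$ exceeds a suitable constant $D$. When $|W_j|\le D$, the claim follows from Lemma~\ref{lem:kernel}(a), because $P\psi\le\lambda\psi-\lambda e^{-\gamma D}$ there.

Iterating gives $\EE[\psi(W_0);\cA_0]\le C\lambda^k$. On $\cA_0$ we have $\psi(W_0)\ge Q^{-5\gamma}$. So, by \eqref{eq:k}, $\PP(\cA_0)\le n^{-1+\ve/2+o(1)}$. Summing over the choices of $y_0$ and adding $n^{-2}$ proves the upper bound in \eqref{eq:main}.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:box}, lower bound]
We may assume that $\ve<1$. Take $\kappa=\ve/(8U)$ and $\lambda=a^{-1-\ve/4}$, and let $i$ and $\chi$ be given by Lemma~\ref{lem:AR}(b). Constants may now depend on $\ve$. Let
\[
y_0=n/2+2A\log Q+l,\qquad\text{where }0\le l\le\tfrac1{20}\log(K+1).
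\]
Choose an interval $(w_1,w_2)$ on which $\chi$ is bounded below by a positive constant. Then choose $\delta\in(0,\frac12)$ and $w_0$ such that $\PP(w_1+\delta<w_0+\xi<w_2-\delta)>0$. We run the construction of Section~\ref{sec:chain} with
\[
\cI_k=\{t:|\log L(t)-y_k-w_0|\le\delta\} .
\]

\emph{Step 1: forcing a fire in $\cI_k$.} Let $\eta=\delta/20$ and $r=mQ^{-A}$. Choose $R$ with $f(\frac12\log|B_R|)=y_k+w_0+o(1)$. Then $\log R=y_{k+1}+O(1)$, so $cmQ^{-U}\le R\le mQ^{-24A}$. Let $E'$ be the event that there exist:
\begin{itemize}
\item a $t_c$-vacant circuit in $\Ann_{r,Qr}$;
\item $t_c$-occupied circuits $\cO$ in $\Ann_{r/2,r}$ and $\cO'$ in $\Ann_{(1+\eta/2)R,(1+3\eta/4)R}$, joined by a $t_c$-occupied path in $\Ann_{(1+\eta/2)R,r}$;
\item a $t[mQ^{-20A}]$-vacant circuit in $\Ann_{(1+\eta/4)R,(1+\eta/2)R}$.
\end{itemize}
The three conditions concern disjoint annuli. By (i) and the Harris inequality, $\PP(E')\ge c(R/r)^{1/2}\ge Q^{-U}$. Also $E'\in\cF_{k+1}$.

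Suppose that $E'\cap\cG$ holds. By Lemma~\ref{lem:circuit}, the first fire meeting $\cO$ or its interior occurs by time $t[mQ^{-20A}]$, and it contains the $t_c$-occupied cluster of $\cO'$. It does not cross the inner vacant circuit. Lemma~\ref{lem:barrier}, with $s=t_c$, $D=B_{2R}$ and $\Gamma=\cO'$, then shows that $(B_R,B_{(1+\eta)R})$ is an enclosure at scale $R$. By Lemma~\ref{lem:step} and $a\eta<\delta$, the first fire meeting $B_{r_{k+1}}$ occurs at a clean time in $\cI_k$. So Lemma~\ref{lem:true} applies on $E'\cap\cG$.

\emph{Step 2: following the trajectory.} We compare $W_k$ with the values at the two ends of $\cI_k$, as in the proof of Lemma~\ref{lem:kernel}. This gives
\[
\PP(\cA_k,\ w_1<W_k<w_2\mid\cF_{k+1})\ge\PP(w_0+\delta+\xi<w_2)-\PP(w_0-\delta+\xi\le w_1)-o(1)\ge c .
\]
By Lemmas~\ref{lem:AR}(b) and \ref{lem:kernel}(a), for $i\le j\le k$,
\[
\EE[\chi(W_{j-i});\cA_{j-i}\mid\cF_j]\ge\lambda^i\chi(W_j)\quad\text{on }\cA_j .
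\]
Iterate this until fewer than $i$ steps remain. By Lemma~\ref{lem:kernel}(a), there is a constant $D\ge1$ such that the remaining steps end in $\cA_0\cap\{|W_0|\le D\}$ with conditional probability at least $\frac12$, when started from the support of $\chi$. Hence the $\cF_0$-measurable event $E^*=E'\cap\cA_0\cap\{|W_0|\le D\}$ satisfies
\[
\PP(E^*)\ge cQ^{-U}\lambda^k .
\]

\emph{Step 3: the last fire.} On $E^*\cap\cG$, the time $T_0$ is clean, $\Gamma(T_0)$ is regular, and $|\log L(T_0)-y_0|\le2\log Q$. Its successor $T$ satisfies
\begin{equation}\label{eq:last}
|\log L(T)-f(y_0)|\le20D,\qquad\text{and so}\qquad L(T)\le Q^{41A}(K+1).
\end{equation}
It is the first time at which a fire meets $B_{N^{1/4}}$, and this fire contains $\Cinf(T)\cap B_K$. Since $T$ is admissible, it is smaller than any fixed $t>t_c$ for large $N$.

Let $E''$ be the event that a $t_c$-occupied path joins $B_K$ to the complement of the box of radius $Q^{42A}(K+1)$. It is independent of $\cF_0$, because $r_0\ge N^{0.46}$, and $\PP(E'')\ge Q^{-U}$ by (i). On $E^*\cap E''\cap\cG$, (C1) shows that this path lies in $\Cinf(T)$, so a vertex of $B_K$ burns at time $T$. By \eqref{eq:k},
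\[
\PP(E^*\cap E''\cap\cG)\ge cQ^{-2U}\lambda^k-n^{-10}\ge n^{-1-\ve/2-o(1)} .
\]

Finally, let $l$ run over the multiples of $3D$ in its range. There are at least $c\log(K+2)$ of them. By \eqref{eq:f} and \eqref{eq:last}, they give disjoint intervals for the first time at which a fire meets $B_{N^{1/4}}$. The corresponding events are therefore disjoint, and adding their probabilities proves the lower bound in \eqref{eq:main}.
\end{proof}

\subsection{Brief discussion on frozen percolation}

In volume-frozen percolation \cite{BN17,BKN18}, a cluster stops growing when it reaches $N$ vertices, and its neighbors then stay vacant forever. Our proof applies to this process if ``fire'' is read as ``frozen cluster at its freezing time''. Indeed, the second fact in Section~\ref{sec:ff} holds away from the neighbors of earlier frozen clusters, which is all that we used. Lemma~\ref{lem:barrier} holds with no time limit, because no later cluster can meet $\overline\cC$. So \eqref{eq:main} holds for frozen percolation for all $t\in(t_c,\infty]$. In particular the origin ever freezes with probability $(\log N)^{-1+o(1)}$, which sharpens Theorem~1.1 of \cite{BKN18}.

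\appendix

\section{Appendix: the event \texorpdfstring{$\cG$}{G}}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
For (G1), monotonicity reduces the claim to the $O(n)$ times at which $\log L(t)$ is an integer, at the price of a constant factor in $Q$. For each such time and each $j\ge0$, consider vacant paths of diameter at least $c2^jQL(t)$ that meet the box of radius $C2^jQ^{A+1}L(t)$. By (i), such a path exists with probability at most $CQ^{2A}e^{-c2^jQ}$. The sum over $j$ and $t$ is smaller than any power of $1/n$.

For (G3), we discretize $t$ in the same way, take $r$ to be a power of $2$, and use boxes of radius $2r$ centered on $r\ZZ^2$. This changes $r^2\theta(t)$ by a bounded factor. There are $O(n^2Q^{2A})$ cases, and each fails with probability at most $Ce^{-cQ}$, by (iv).

By Theorem~\ref{thm:recovery} and (ii), (G4) fails with probability at most
\[
Cm^2\pi_6(M)\log M=N^{96/91-0.45\cdot35/12+o(1)}\le N^{-1/5} .
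\]

For (G2), it is enough to treat times with $\log L(t)\in n^{-1}\ZZ$. Indeed, $\Cinf(t)$ is monotone, and by (iii) the values of $\theta$ at consecutive such times have ratio $1+o(1)$. This leaves $O(n^3Q^{2A})$ triples $(t,\rho,S)$, with $\rho\ge QL(t)/2$. Fix one of them, and put $\ell=Q^{1/2}L(t)$.

Let $X$ be the number of vertices $u\in S$ joined by a $t$-occupied path to distance $\ell$ from $u$. If such a vertex is not in $\Cinf(t)$, it is surrounded by a vacant circuit of diameter at least $\ell$. So (i) and the Harris inequality give
\[
0\le X-|\Cinf(t)\cap S|,\qquad\EE X-\theta(t)|S|\le Ce^{-c\sqrt Q}\,\theta(t)|S| .
\]
By Markov's inequality, it remains to show that $X$ is concentrated.

Cut $S$ into squares of side about $\ell/10$. The vertices counted in one square belong to clusters of the concentric square of side $\ell$ that cross the annulus between the two. Distinct crossing clusters are separated by vacant arms, so their number has a geometric tail, by RSW and the BK inequality. With (iv), this bounds the $p$-th moment of the contribution of one square by $C_p(\ell^2\theta(t))^p$, for every $p\ge2$.

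These contributions split into a bounded number of independent families. The Marcinkiewicz--Zygmund inequality therefore gives
\[
\EE|X-\EE X|^p\le C_p(\rho/\ell)^p(\ell^2\theta(t))^p\le C'_pQ^{-p/2}(\theta(t)|S|)^p .
\]
Thus $|X-\EE X|\le\theta(t)|S|/\log n$ except with probability $C'_p(\log n)^pQ^{-p/2}$. Taking $p$ large in terms of $\kappa$ and $A$, and summing over the triples, completes the proof.
\end{proof}

\end{document}
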